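\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[british]{babel}

\newcommand{\bt}{{\boldsymbol{t}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bA}{{\boldsymbol{A}}}
\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{\sc On the Whitham Hierarchies: Global Reductions and
Superposition of Hodograph Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compatibility systems which govern the diagonal reductions and
the hodograph solutions of the genus zero Whitham hierarchies are
solved for arbitrary continuous, real or complex, Goursat data. The
Gibbons--Tsarev system is proved to have a solution on a box if and
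only if the hulls of the $N$ one-variable L\"owner chains carried by
the axes are pairwise disjoint. The solution, the Lax functions and
the $S$-function are then obtained from one linear Fredholm
equation, whose determinant never vanishes. The same equation solves
the Cauchy problem with monotone data by a quadrature. Formulae for
the $N$-phase solutions of the dispersionless Toda equation and of
the generalized Benney system are given.
\end{abstract}

\section{Introduction}

Reductions with finitely many components are a principal source of
exact solutions of dispersionless integrable equations in $2+1$
dimensions. Their use is limited by the fact that finding a
reduction is itself a nonlinear problem.

The method goes back to Kodama and Gibbons \cite{KG} and rests on
Tsarev's hodograph transformation \cite{Ts}. In \cite{GT1} Gibbons
and Tsarev showed that the $N$-component reductions of the Benney
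equations are governed by the system
\begin{equation}\label{GT}
\partial_jp_i=\frac{r_j}{p_j-p_i},\qquad
\partial_jr_i=\frac{2r_ir_j}{(p_j-p_i)^2},\qquad
i\neq j,\quad \partial_j:=\frac{\partial}{\partial u_j}.
\end{equation}
Guil, Ma\~nas and Mart\'{\i}nez Alonso \cite{GMM} extended the method
to Krichever's Whitham hierarchies of genus zero \cite{Kr}. They
construct an $S$-function, provided that one is given a solution of
\eqref{GT}, a solution of the associated L\"owner system, and
solutions of two further linear systems with variable coefficients.
Takasaki and Takebe \cite{TT} recovered this construction from the
dispersionless Hirota equations. Odesskii \cite{Od} found the
analogues of \eqref{GT} in higher genus, and it is shown in
\cite{ALPG} that regular non-semisimple $F$-manifolds give no further
reductions of the dispersionless KP hierarchy.

Less is known about the solutions of \eqref{GT}. The system is in
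involution, so that local solutions exist. Conformal maps of a
half-plane with $N$ slits give real solutions, and a dense family of
these is explicit \cite{GT2}. Yu and Gibbons \cite{YG} solved the
initial value problem for reductions of this type. Other special
solutions appear in \cite{LM,Pa}, and Pavlov \cite{Pa} describes the
construction of solutions containing $N$ arbitrary functions as an
open problem.

In this paper we solve \eqref{GT}, together with all the auxiliary
systems of \cite{GMM}. We prescribe $p_i$ and $r_i$ on the $i$-th
coordinate axis as arbitrary continuous complex functions. These data
define $N$ independent ordinary differential equations of L\"owner
type, each with its \emph{hull} of initial values which run into the
singularity. We prove the following.
\begin{enumerate}
\item[i)] The system \eqref{GT} has a solution on a box
$\prod_i[0,T_i]$ if and only if the $N$ hulls are pairwise disjoint
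(Proposition \ref{P2}). No smallness, sign, reality or analyticity
condition is imposed.
\item[ii)] On the whole box this solution, and every ingredient of the
$S$-function, is given by one linear integral equation of the second
kind, which is always uniquely solvable (Proposition \ref{P1}). In
particular, $p_i$ is a quotient of two convergent Fredholm series.
\item[iii)] The $N$-phase hodograph relations are obtained by applying
the resolvent of this equation to the hodograph relations of $N$
simple waves (Proposition \ref{P3}). Their arbitrary functions are
found from monotone Cauchy data by one quadrature
(Proposition \ref{P4}).
\end{enumerate}
To our knowledge neither the criterion nor the formulae have appeared
before. They concern genus zero and distinct $p_i$. The one-variable
L\"owner equations are taken as solved; this cannot be avoided, as
they are part of \eqref{GT} restricted to the axes.

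Several of the ideas we use have precedents. For real slits the
sufficiency in i) follows from the Riemann mapping theorem
\cite{GT2}, and commuting real L\"owner chains are a standard tool in
the theory of SLE \cite{Du1,RZ}, where Fredholm determinants attached
to pairs of disjoint sets also occur \cite{Du2}. One-variable chains
with complex driving functions are studied in \cite{Tr,GP}. Our
integral equation is of the type used in Zakharov's dressing method
for orthogonal and conjugate nets \cite{Za}, and linear equations for
differentials on sewn Riemann surfaces go back to Yamada \cite{Ya}.
What we add is the kernel which produces the solution of \eqref{GT}
with given data, the proof that its determinant has no zeros, and the
necessity in i).

Section 2 fixes the notation for the hierarchy and its reductions.
Section 3 contains the results and their proofs. In Section 4 we
determine the domain of existence in two examples, and apply the
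formulae to the dispersionless Toda and generalized Benney equations.

\section{The Whitham hierarchy}

The unknowns are $M$ functions $z_\alpha(p,\bt)$ with simple poles at
distinct points $q_1=\infty,q_2(\bt),\dots,q_M(\bt)$,
\begin{equation}\label{exp}
z_1=p+\frac{a_{1,1}}{p}+O(p^{-2}),\qquad
z_\alpha=\frac{a_{\alpha,-1}}{p-q_\alpha}+O(1),\quad 2\leq\alpha\leq M.
\end{equation}
The times $t_A$ are labelled by the set $\bA$ of pairs $(\alpha,n)$
with $n\geq1$, or with $n=0$ and $\alpha\geq2$. We let finitely many
of them vary at once, always including $x:=t_{(1,1)}$, and set the
others to zero. Let $\Omega_{(1,n)}$ be the polynomial part of
$z_1^n$. For $\alpha\geq2$ let $\Omega_{(\alpha,n)}$, $n\geq 1$, be the
principal part of $z_\alpha^n$ at $q_\alpha$, and put
$\Omega_{(\alpha,0)}:=-\ln(p-q_\alpha)$. The hierarchy, in Lax form, is
\begin{equation}\label{lax}
\frac{\partial z_\alpha}{\partial t_A}=\{\Omega_A,z_\alpha\}:=
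\frac{\partial\Omega_A}{\partial p}\frac{\partial z_\alpha}{\partial x}-
\frac{\partial\Omega_A}{\partial x}\frac{\partial z_\alpha}{\partial p}.
\end{equation}

In a diagonal $N$-reduction the $z_\alpha$ depend on $\bt$ through
$\bu=(u_1,\dots,u_N)$, and are constant along the solutions of the
L\"owner system
\begin{equation}\label{low}
\partial_ip=\frac{r_i(\bu)}{p_i(\bu)-p},\qquad 1\leq i\leq N.
\end{equation}
Here the points $p_i,q_\alpha$ are distinct, and the compatibility
conditions are \eqref{GT}. The construction of \cite{GMM} requires in
addition functions $F_i(\bu)$ and $S_-$, the latter vanishing at
$p=\infty$, such that
\begin{align}
\partial_jF_i&=r_j\frac{F_j-F_i}{(p_j-p_i)^2},\qquad i\neq j,\label{F}\\
\partial_iS_-&=\frac{r_iF_i}{p_i-p}.\label{Sm}
\end{align}
The derivative in \eqref{Sm} is taken along the solutions of
\eqref{low}. The dependence of $\bu$ on $\bt$ is then fixed by the
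hodograph relations
\begin{equation}\label{hod}
G_i(\bu,\bt):=\sum_{A}t_A\,\Omega_A'(p_i(\bu),\bu)+F_i(\bu)=0,\qquad
1\leq i\leq N,
\end{equation}
where the prime stands for $\partial/\partial p$.

The scheme of \cite{GMM} also admits holomorphic systems
$\partial_ip=\sum_kr_{ik}/(p-p_k)$. Their compatibility conditions give
$\theta_k\wedge\d\theta_k=0$ for the forms
$\theta_k=\sum_ir_{ik}\,\d u_i$. If $\det(r_{ik})\neq0$, the Frobenius
theorem provides local coordinates in which
$\theta_k=-r_k\,\d u_k$, so that these systems are of the form
\eqref{low} too.

\section{Reductions of the Whitham hierarchy}

\subsection{One-variable chains}

Let $\xi,\rho:[0,T]\to\C$ be continuous and consider the L\"owner chain
\begin{equation}\label{chain}
\frac{\partial g}{\partial s}=\rho(s)\,\varphi(\lambda,s),\qquad
\varphi(\lambda,s):=\frac{1}{\xi(s)-g(\lambda,s)},\qquad
g(\lambda,0)=\lambda .
\end{equation}
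The \emph{hull} $K(s)$ is the set of $\lambda\in\C$ for which
\eqref{chain} has no solution on $[0,s]$ with $g\neq\xi$ throughout.
In particular $K(0)=\{\xi(0)\}$. For any other $\lambda\in K(T)$ the
maximal solution is defined on an interval $[0,s_\lambda)$ with
$0<s_\lambda\leq T$, and
\begin{equation}\label{exit}
\liminf_{s\to s_\lambda}|g(\lambda,s)-\xi(s)|=0,
\end{equation}
since otherwise it would extend to $s_\lambda$. With $s_{\xi(0)}:=0$
we have $K(s)=\{\lambda\in K(T):s_\lambda\leq s\}$.

For $\sigma\leq s$ the function
$d(\sigma)=\dist(g(\lambda,\sigma),\xi([0,s]))$ is locally Lipschitz and
satisfies $|(d^2)'|\leq2|\rho|$ almost everywhere. Hence
\begin{equation}\label{size}
\dist\big(\lambda,\xi([0,s])\big)^2\leq2\int_0^s|\rho|\,\d\sigma
\qquad\text{for }\lambda\in K(s).
\end{equation}
By \eqref{size} and the standard theory of ordinary differential
equations, $K(s)$ is compact, and on its complement $g(\cdot,s)$ is
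holomorphic and injective, with $g=\lambda+O(\lambda^{-1})$ at
infinity. Running the equation backwards we get a biholomorphic map
\[
g(\cdot,s):\Ch\setminus K(s)\longrightarrow\Ch\setminus K^*(s),
\]
where $\Ch$ is the Riemann sphere and $K^*(s)\ni\xi(s)$ is the hull at
time $s$ of the data $\xi(s-\cdot)$, $-\rho(s-\cdot)$.

For complex data the complement of a hull may be disconnected
\cite{GP}. We shall only need the following property, which for
constant $\rho$ is in \cite{GP}.

\begin{lem}\label{L1}
The sets $K(s)$ and $K^*(s)$ are connected.
\end{lem}

\begin{proof}
It is enough to consider $K(s)$. Suppose that it is the disjoint union
of non-empty compact sets $Z\ni\xi(0)$ and $Z'$. Take a cycle $\Gamma$
in $\C\setminus K(s)$ with index $0$ on $Z$ and $1$ on $Z'$, and a
point $\lambda\in Z'$. The cycles $g(\Gamma,\sigma)$,
$0\leq\sigma\leq s$, vary continuously, and their distance from
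$\xi(\sigma)$ has a positive lower bound. Thus their index about
$\xi(\sigma)$ is $0$. For $\sigma<s_\lambda$ they avoid
$g(\lambda,\sigma)$, so their index about this point is $1$. This
contradicts \eqref{exit}.
\end{proof}

Fix a bounded open set $U\supset K(T)$ and a cycle $\Gamma$ in
$U\setminus K(T)$ with index $1$ on $K(T)$ and $0$ outside $U$. For $h$
holomorphic near $\Gamma$ and $s\in[0,T]$ we define
\begin{equation}\label{L}
L_s(h):=\frac1{2\pi\ii}\oint_\Gamma h(\lambda)\,
\partial_\lambda\varphi(\lambda,s)\,\d\lambda
=\frac1{2\pi\ii}\oint_\Gamma\frac{\d h(\lambda)}{g(\lambda,s)-\xi(s)} .
\end{equation}
In $\C\setminus K(T)$ the cycle $\Gamma$ is homologous to a large
circle, and $(g-\xi)^{-1}=\lambda^{-1}+\xi\lambda^{-2}+O(\lambda^{-3})$.
Therefore
\begin{equation}\label{Lval}
\begin{gathered}
L_s(\lambda)=1,\qquad L_s(\lambda^2/2)=\xi(s),\\
L_s(h)=0\quad\text{if $h$ is holomorphic on }\Ch\setminus K(T).
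\end{gathered}
\end{equation}

The next lemma corrects a function which is holomorphic in $\lambda$
so that it becomes holomorphic in $g$.

\begin{lem}\label{L2}
Let $h$ be holomorphic on $U$, let $s\in[0,T]$, and put
\[
\tilde h(\lambda):=h(\lambda)+\int_0^sL_\sigma(h)\,
\varphi(\lambda,\sigma)\rho(\sigma)\,\d\sigma,\qquad
\lambda\in U\setminus K(s).
\]
Then $\tilde h(\lambda)=Y(g(\lambda,s))$, where $Y$ is holomorphic on
the open neighbourhood $V:=\Ch\setminus g(\Ch\setminus U,s)$ of
$K^*(s)$. Moreover, $Y'(\xi(s))=L_s(h)$.
\end{lem}

\begin{proof}
From \eqref{chain} we have the well-known identity
\[
\partial_s\ln\big(g(\lambda,s)-g(\mu,s)\big)=
\rho(s)\varphi(\lambda,s)\varphi(\mu,s).
\]
Differentiating in $\lambda$ and integrating in $s$ we get
\begin{equation}\label{gr}
\frac{\partial_\lambda g(\lambda,s)}{g(\lambda,s)-g(\mu,s)}=
\frac1{\lambda-\mu}+\int_0^s\partial_\lambda\varphi(\lambda,\sigma)\,
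\varphi(\mu,\sigma)\rho(\sigma)\,\d\sigma .
\end{equation}
Let $U'\subset U$ be the open neighbourhood of $K(T)$ on which $\Gamma$
has index $1$. The function
\[
Y(\zeta):=\frac1{2\pi\ii}\oint_\Gamma
\frac{\tilde h(\lambda)\,\partial_\lambda g(\lambda,s)}
{g(\lambda,s)-\zeta}\,\d\lambda
\]
is holomorphic on the neighbourhood
$\Ch\setminus g(\Ch\setminus U',s)$ of $K^*(s)$. Take
$\mu\in U'\setminus K(s)$ and compute $Y(g(\mu,s))$ by means of
\eqref{gr}. The first term contributes $h(\mu)$, because
$(\tilde h-h)(\lambda)/(\lambda-\mu)$ is holomorphic outside
$K(s)\cup\{\mu\}$ and is $O(\lambda^{-2})$. The second contributes
$\tilde h(\mu)-h(\mu)$, because $L_\sigma(\tilde h)=L_\sigma(h)$ by
\eqref{Lval}. Hence $Y$ continues $\tilde h\circ g^{-1}$ across
$K^*(s)$. Finally,
$\partial_\lambda\varphi=\partial_\lambda g/(g-\xi)^2$ gives
$Y'(\xi(s))=L_s(\tilde h)=L_s(h)$.
\end{proof}

\subsection{$N$-reductions and the integral equation}

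Let $\xi_i,\rho_i,f_i$ be continuous complex functions on
$I_i=[0,T_i]$, $T_i>0$, and let $Q=I_1\times\dots\times I_N$. Denoting
by $\be_i$ the coordinate vectors, we impose the Goursat conditions
\begin{align}
p_i(s\be_i)&=\xi_i(s),\qquad r_i(s\be_i)=\rho_i(s),\label{data}\\
F_i(s\be_i)&=f_i(s).\label{dataF}
\end{align}
By a \emph{solution on $Q$} of \eqref{GT}, or of \eqref{F}, we mean
continuous functions on $Q$, with $p_i\neq p_j$ everywhere for
$i\neq j$, such that the derivatives occurring in the equations exist
and the equations hold. These derivatives are then continuous.

Let $g_i,\varphi_i,K_i,K_i^*$ be the objects associated with
$(\xi_i,\rho_i)$. In this subsection we assume that
\begin{equation}\label{disj}
K_i(T_i)\cap K_j(T_j)=\emptyset,\qquad i\neq j.
\end{equation}
We choose the sets $U_i\supset K_i(T_i)$ pairwise disjoint, and denote
by $\Gamma_i$ and $L_{i,s}$ the corresponding cycles and functionals.
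Our kernel is the continuous function
\begin{equation}\label{b}
b_{ij}(s,s'):=L_{i,s}\big(\varphi_j(\cdot,s')\big)=
\frac1{2\pi\ii}\oint_{\Gamma_i}\varphi_j(\lambda,s')\,
\partial_\lambda\varphi_i(\lambda,s)\,\d\lambda .
\end{equation}
It does not depend on the choices made, and $b_{ii}=0$ by
\eqref{Lval}.

For $\bu\in Q$ and $\psi$ in the Banach space
$\mathcal C=\bigoplus_iC(I_i)$ we set
\begin{align*}
(B_\bu\psi)_i(s)&:=\sum_j\int_0^{u_j}b_{ij}(s,s')\,\psi_j(s')
\rho_j(s')\,\d s',\qquad s\in I_i,\\
(C_\bu\psi)(\lambda)&:=\sum_j\int_0^{u_j}\varphi_j(\lambda,s')\,
\psi_j(s')\rho_j(s')\,\d s'.
\end{align*}
The operator $B_\bu$ is compact. The function $C_\bu\psi$ is
holomorphic on $D_\bu:=\Ch\setminus\bigcup_jK_j(u_j)$, vanishes at
infinity, and satisfies
\begin{equation}\label{BC}
(B_\bu\psi)_i(s)=L_{i,s}(C_\bu\psi).
\end{equation}

The integral equation is
\begin{equation}\label{fred}
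\psi-B_\bu\psi=f .
\end{equation}
We write $\psi[f]$, with components $\psi_i[f](s;\bu)$, for its
solution, and
\[
H_i[f](\bu):=\psi_i[f](u_i;\bu)
\]
for the values at the end points. The symbols $1$ and $\xi$ will also
denote the elements $(1,\dots,1)$ and $(\xi_1,\dots,\xi_N)$ of
$\mathcal C$.

\begin{pro}\label{P1}
Assume \eqref{disj}. Then for every $\bu\in Q$ the operator $1-B_\bu$
is invertible and $H_i[1](\bu)\neq0$. The functions
\begin{equation}\label{main}
p_i=\frac{H_i[\xi]}{H_i[1]},\qquad
r_i=\rho_i(u_i)\,H_i[1]^2,\qquad
F_i=\frac{H_i[f]}{H_i[1]}
\end{equation}
form a solution on $Q$ of \eqref{GT} and \eqref{F} with the data
\eqref{data} and \eqref{dataF}. Furthermore,
\begin{equation}\label{main2}
p(\lambda,\bu)=\lambda+\big(C_\bu\psi[1]\big)(\lambda),\qquad
S_-(\lambda,\bu)=\big(C_\bu\psi[f]\big)(\lambda)
\end{equation}
satisfy \eqref{low} and \eqref{Sm} for fixed finite
$\lambda\in D_\bu$, and $p(\cdot,\bu)$ is injective on $D_\bu$ and omits
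the values $p_i(\bu)$.
\end{pro}

\begin{proof}
We interpret the solutions of \eqref{fred} as meromorphic functions on
the surface obtained from the sphere by replacing each $K_i$ with
$K_i^*$. In the first four steps $\bu$ is fixed, and $K_i,K_i^*,g_i$
are taken at time $u_i$.

\emph{Step 1. The surface.} Let
$V_i=\Ch\setminus g_i(\Ch\setminus U_i)$, with coordinate $\zeta_i$. We
form $\Sigma$ from the disjoint union of $D_\bu,V_1,\dots,V_N$ by
identifying $\lambda\in U_i\setminus K_i$ with
$\zeta_i=g_i(\lambda)\in V_i\setminus K_i^*$.

The space $\Sigma$ is Hausdorff. Indeed, the images of the $V_i$ are
disjoint, and if $W\subset D_\bu$ is a compact neighbourhood of a
point, then $V_i\setminus g_i(W)$ is a neighbourhood of $K_i^*$ which
does not meet $W$ in $\Sigma$.

It is compact. If $U_i'$ are open sets with $K_i\subset U_i'$ and
$\overline{U_i'}\subset U_i$, then $\Sigma$ is covered by the compact
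sets $\Ch\setminus\bigcup_iU_i'\subset D_\bu$ and
$\Ch\setminus g_i(\Ch\setminus\overline{U_i'})\subset V_i$.

It is connected. By Lemma \ref{L1}, a locally constant function on
$\Sigma$ takes a single value on some open neighbourhood
$W_i\subset V_i$ of $K_i^*$. The set
$\Ch\setminus g_i^{-1}(\Ch\setminus W_i)$ is an open neighbourhood of
$K_i$. So, by assigning that value to $K_i$ and keeping the values on
$D_\bu$, we obtain a locally constant function on $\Ch$, which must be
constant.

Thus $\Sigma$ is a compact connected Riemann surface. We denote by
$o_i\in K_i^*$ its point $\zeta_i=\xi_i(u_i)$.

\emph{Step 2. Functions on $\Sigma$.} Let $h$ be a polynomial in
$\lambda$, and suppose that $\psi$ satisfies \eqref{fred} with
$f_i(s)=L_{i,s}(h)$. Let $h_i$ be the function $h+C_\bu\psi$ with the
term $j=i$ of the sum omitted. It is holomorphic on $U_i$, and
\eqref{fred} says that $\psi_i(s)=L_{i,s}(h_i)$. Hence $h+C_\bu\psi$ is
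the function $\tilde h_i$ of Lemma \ref{L2} for the $i$-th chain. It
follows that $h+C_\bu\psi$ extends holomorphically to each $V_i$, and
that
\begin{equation}\label{der}
\frac{\d}{\d\zeta_i}(h+C_\bu\psi)\Big|_{o_i}=\psi_i(u_i).
\end{equation}

The same argument applies to $h=\varphi_j(\cdot,u_j)$ on the charts
$V_i$ with $i\neq j$. On $V_j$ we have $L_{j,s}(h)=0$, so that
Lemma \ref{L2} applies to $C_\bu\psi$ alone. There $h+C_\bu\psi$ is
$1/(\xi_j(u_j)-\zeta_j)$ plus a holomorphic function.

\emph{Step 3. Invertibility.} Suppose that $\psi=B_\bu\psi$. By Step 2
with $h=0$, the function $C_\bu\psi$ is holomorphic on $\Sigma$. As it
vanishes at $\lambda=\infty$, it is zero. Then \eqref{BC} gives
$\psi=0$, and $1-B_\bu$ is invertible by the Fredholm alternative.

\emph{Step 4. Three identities.} Take first $h=\lambda$, which by
\eqref{Lval} corresponds to $f=1$. The function $p$ of \eqref{main2} is
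meromorphic on $\Sigma$ with a single simple pole, so it maps $\Sigma$
biholomorphically onto $\Ch$. Therefore the numbers $p_i:=p(o_i)$ are
finite and distinct, $p$ is injective on $D_\bu$ and omits them, and
by \eqref{der}
\[
H_i[1]=\frac{\d p}{\d\zeta_i}(o_i)\neq0 .
\]

Take next $h=\lambda^2/2$, which corresponds to $f=\xi$. Since
$p=\lambda+O(\lambda^{-1})$, the difference
$h+C_\bu\psi[\xi]-p^2/2$ is holomorphic on $\Sigma$, hence constant.
Now \eqref{der} gives $H_i[\xi]=p_iH_i[1]$, in agreement with
\eqref{main}.

Finally, take $h=\varphi_j(\cdot,u_j)$, and let $\eta^j$ be the solution
of \eqref{fred} with $f_i(s)=b_{ij}(s,u_j)$. Comparing the poles at
$o_j$ and the values at infinity we find
\begin{equation}\label{eta1}
\varphi_j(\cdot,u_j)+C_\bu\eta^j=\frac{H_j[1]}{p_j-p},
\end{equation}
and then \eqref{der} yields
\begin{equation}\label{eta2}
\eta^j_i(u_i)=\frac{H_i[1]H_j[1]}{(p_j-p_i)^2},\qquad i\neq j .
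\end{equation}

\emph{Step 5. Dependence on $\bu$.} The operator $B_\bu$, and hence
$(1-B_\bu)^{-1}$, is norm continuous in $\bu$. From
\[
\psi[f](\bu')-\psi[f](\bu)=(1-B_{\bu'})^{-1}(B_{\bu'}-B_\bu)\,\psi[f](\bu)
\]
we see that $\psi[f]:Q\to\mathcal C$ is of class $C^1$, with
\begin{equation}\label{dpsi}
\partial_j\psi[f]=\rho_j(u_j)\,H_j[f]\,\eta^j .
\end{equation}
For $i\neq j$ we evaluate the $i$-th component at $s=u_i$ and use
\eqref{eta2}. With the notation \eqref{main} the result is
\begin{equation}\label{dH}
\partial_jH_i[f]=\frac{r_jF_j}{(p_j-p_i)^2}\,H_i[1].
\end{equation}
For $f=1$ this reads $\partial_j\ln H_i[1]=r_j/(p_j-p_i)^2$, which gives
the second equation of \eqref{GT}. The quotient rule now turns
\eqref{dH} into \eqref{F}. For $f=\xi$ we have $F_i=p_i$, and \eqref{F}
is the first equation of \eqref{GT}.

Similarly, \eqref{dpsi} and \eqref{eta1} give
\[
\partial_j\big(C_\bu\psi[f]\big)=\rho_j(u_j)H_j[f]
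\big(\varphi_j(\cdot,u_j)+C_\bu\eta^j\big)=\frac{r_jF_j}{p_j-p},
\]
which is \eqref{Sm} and, for $f=1$, \eqref{low}. Lastly, for
$\bu=s\be_i$ the $i$-th component of $B_\bu\psi$ vanishes. Thus
$H_i[f](s\be_i)=f_i(s)$, and the Goursat conditions hold.
\end{proof}

\subsection{The domain of existence}

We now show that Proposition \ref{P1} accounts for all solutions.

\begin{pro}\label{P2}
The problem \eqref{GT}, \eqref{data} has a solution on $Q$ if and only
if the hulls $K_1(T_1),\dots,K_N(T_N)$ are pairwise disjoint. In that
case this solution, and that of \eqref{F}, \eqref{dataF}, are unique
and are given by \eqref{main}.
\end{pro}

\begin{proof}
Existence under \eqref{disj} is Proposition \ref{P1}. Given two
solutions with the same data, let $\Delta(m)$ be the largest modulus of
the difference between corresponding unknowns on
$\{\bu\in Q:\sum_ku_k\leq m\}$. The unknowns are bounded, and
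$|p_i-p_j|$ is bounded below. Integrating the equations for
$p_i,r_i,F_i$ along the segment from $u_i\be_i$ to $\bu$, on which
$u_i$ is constant, we get $\Delta(m)\leq\kappa\int_0^m\Delta$ with a
constant $\kappa$. Hence $\Delta=0$ by Gronwall's inequality.

It remains to prove that \eqref{disj} is necessary. By restriction to
a coordinate plane we may take $N=2$. Suppose that a solution exists
on $Q$ and that the hulls meet. The compact sets
$Z_\vartheta=K_1(\vartheta T_1)\cap K_2(\vartheta T_2)$ increase with
$\vartheta\in[0,1]$, and
$Z_\vartheta=\bigcap_{\vartheta'>\vartheta}Z_{\vartheta'}$ for
$\vartheta<1$. So there is a least $\vartheta$ with
$Z_\vartheta\neq\emptyset$. Take $\lambda\in Z_\vartheta$, and let
$s_i^*\leq\vartheta T_i$ be its lifetime $s_\lambda$ in the $i$-th
chain.

If $s_1^*=0$, then $\lambda=\xi_1(0)$. By \eqref{GT} the function
$s\mapsto p_1(0,s)$ then solves the second chain on all of $I_2$ with
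initial value $\lambda$, which contradicts $\lambda\in K_2(T_2)$. Hence
$s_1^*>0$, and likewise $s_2^*>0$.

Let $\delta=\min_Q|p_1-p_2|$, let $R$ be a bound for $|r_1|$ and
$|r_2|$ on $Q$, and put
\[
\varepsilon=\frac\delta2\exp\Big(-\frac{2R(T_1+T_2)}{\delta^2}\Big).
\]
By \eqref{exit} there are $s_i\in(0,s_i^*)$ with
$|g_i(\lambda,s_i)-\xi_i(s_i)|<\varepsilon$. The hulls $K_1(s_1)$ and
$K_2(s_2)$ do not contain $\lambda$, and they are disjoint by the
minimality of $\vartheta$. By Proposition \ref{P1} and uniqueness, the
system \eqref{low} with the given coefficients has a solution $p$ on
$[0,s_1]\times[0,s_2]$ with $p(0,0)=\lambda$. On the axes it equals
$g_1(\lambda,\cdot)$ and $g_2(\lambda,\cdot)$. From \eqref{low} and
\eqref{GT},
\[
\partial_2(p-p_1)=\frac{r_2\,(p-p_1)}{(p_2-p)(p_2-p_1)} .
\]
As long as $|p-p_1|\leq\delta/2$, the right-hand side is bounded by
$2R\delta^{-2}|p-p_1|$. Since $|p-p_1|<\varepsilon$ at $(s_1,0)$, it
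follows that $|p-p_1|<\delta/2$ at $(s_1,s_2)$. By symmetry
$|p-p_2|<\delta/2$ at the same point. This contradicts the definition
of $\delta$.
\end{proof}

We note three consequences. First, the obstruction involves only
pairs: the $N$-component problem is solvable on $Q$ as soon as the
two-component problems are solvable on all the rectangles
$I_i\times I_j$. Second, by \eqref{size} a solution exists whenever
\begin{equation}\label{suff}
\dist\big(\xi_i(I_i),\xi_j(I_j)\big)>
\Big(2\int_{I_i}|\rho_i|\Big)^{1/2}+\Big(2\int_{I_j}|\rho_j|\Big)^{1/2},
\qquad i\neq j .
\end{equation}
Section 4.1 shows that the constant $2$ is optimal. Third, by
uniqueness, real data give real $p_i,r_i,F_i$. Negative values of
$u_i$ are covered by the reflection $u_i\to-u_i$, $r_i\to-r_i$.

\paragraph{Holomorphic data} Let $\xi_i,\rho_i,f_i$ be holomorphic on
domains which are star-shaped with respect to $0$. For complex $u_i$
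let $K_i(u_i)$ be the hull at time $1$ of the rescaled data
$\xi_i(su_i)$, $u_i\rho_i(su_i)$, $s\in[0,1]$, and put
\[
\mathcal U:=\{\bu:K_1(u_1),\dots,K_N(u_N)\text{ are pairwise disjoint}\}.
\]
Then \eqref{main} and \eqref{main2}, with the integrals taken along the
segments $[0,u_j]$, define a holomorphic solution on $\mathcal U$.

To see this, observe that by \eqref{size} and continuous dependence on
parameters a neighbourhood of $K_i(u_i)$ contains the hulls for all
nearby $u_i$. So $\mathcal U$ is open and the cycles can be kept
locally fixed. The rescaled operator on $\bigoplus_iC[0,1]$ depends
holomorphically on $\bu$, and Proposition \ref{P1} applies to it.
Hence the formulae are holomorphic on $\mathcal U$. At the point
$(s_1u_1,\dots,s_Nu_N)$ they give the solution of the rescaled problem,
with $r_i$ replaced by $u_ir_i$. Thus the equations hold where all
$u_i\neq0$, and everywhere by continuity.

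Conversely, if a holomorphic solution with these data exists near
$\prod_i[0,u_i]$, then Proposition \ref{P2} shows that
$\bu\in\mathcal U$ and that the solution is the one just described. In
particular every holomorphic germ of a solution is obtained in this
way.

\subsection{Symmetric conjugate nets and the determinant}

Let $J_\bu$ be the disjoint union of the intervals $[0,u_i]$, with the
measure $\d m=\rho_i(s)\,\d s$. We regard $f$ and $b$ as functions on
$J_\bu$ and $J_\bu^2$. The Fredholm determinant of \eqref{fred} is
\begin{equation}\label{tau}
\tau(\bu)=\sum_{n\geq0}\frac{(-1)^n}{n!}\int_{J_\bu^n}
\det\big(b(\sigma_k,\sigma_l)\big)_{k,l=1}^n\,\d m^{\otimes n},
\end{equation}
and under \eqref{disj} it has no zeros on $Q$, by
Proposition \ref{P1}. If $\sigma_0$ is the end point $u_i$ of the
$i$-th interval, Fredholm's formula for the solution reads
\begin{equation}\label{ser}
\tau H_i[f]=\sum_{n\geq0}\frac{(-1)^n}{n!}\int_{J_\bu^n}
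\begin{vmatrix}
f(\sigma_0)&b(\sigma_0,\sigma_1)&\cdots&b(\sigma_0,\sigma_n)\\
\vdots&\vdots&&\vdots\\
f(\sigma_n)&b(\sigma_n,\sigma_1)&\cdots&b(\sigma_n,\sigma_n)
\end{vmatrix}\d m^{\otimes n}.
\end{equation}
Both series converge uniformly on $Q$ by Hadamard's inequality. They
therefore represent the solution of \eqref{GT} on every box on which
it exists.

It was observed in \cite{GMM} that a diagonal reduction defines a
symmetric conjugate net with rotation coefficients
$\beta_{ij}=\sqrt{r_ir_j}/(p_i-p_j)^2$, and that the $\sqrt{r_i}F_i$
are the Lam\'e coefficients of its Combescure transforms. By
\eqref{main} the latter are $\sqrt{\rho_i}\,H_i[f]$. The former are
determined by $\tau$:
\begin{equation}\label{beta}
\beta_{ij}^2=-\partial_j\partial_i\ln\tau,\qquad i\neq j.
\end{equation}
Indeed, differentiating \eqref{tau} term by term and comparing with
\eqref{ser} for $f=b(\cdot,\sigma_0)$ we get
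$\partial_i\ln\tau=-\rho_i\eta^i_i(u_i)$. This $f$ does not depend on
$u_j$, so \eqref{dpsi} gives
$\partial_j\partial_i\ln\tau=-\rho_i\rho_j\,\eta^i_j(u_j)\eta^j_i(u_i)$,
and \eqref{beta} follows from \eqref{eta2}.

\subsection{The $S$ function and hodograph solutions}

Assume \eqref{disj}. We choose distinct points
$c_1=\infty,c_2,\dots,c_M$ outside the hulls, and functions
$k_\alpha(\lambda)$ meromorphic near $c_\alpha$ with a simple pole
there, where $k_1=\lambda+O(\lambda^{-1})$. If $\lambda(p,\bu)$ is the
inverse of the map $p(\cdot,\bu)$ in \eqref{main2}, then
\begin{equation}\label{z}
z_\alpha(p,\bu):=k_\alpha\big(\lambda(p,\bu)\big),\qquad
q_\alpha(\bu):=p(c_\alpha,\bu),
\end{equation}
have the form \eqref{exp}. Locally every diagonal reduction is of this
form, with $k_\alpha=z_\alpha(\cdot,0)$ and $c_\alpha=q_\alpha(0)$.

On the $i$-th axis $p(\lambda,s\be_i)=g_i(\lambda,s)$. Hence
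\[
\omega_{A,i}(s):=\Omega_A'(\xi_i(s),s\be_i),\qquad
f^{\bt}_i(s):=\sum_At_A\,\omega_{A,i}(s)+f_i(s)
\]
involve the $i$-th chain only, and $f_i^{\bt}(s)=0$ is the hodograph
relation of the corresponding simple wave. We call the data
\emph{real} if $\xi_i,\rho_i,f_i$, the points $c_2,\dots,c_M$ and the
Laurent coefficients of the $k_\alpha$ are real.

\begin{pro}\label{P3}
The hodograph relations \eqref{hod}, for the general solution $F_i$ of
\eqref{F}, are equivalent to
\begin{equation}\label{sup}
H_i[f^{\bt}](\bu)=0,\qquad1\leq i\leq N .
\end{equation}
If $\bu(\bt)$ is a $C^1$ solution of \eqref{sup}, then the functions
$z_\alpha(p,\bu(\bt))$ satisfy \eqref{lax}, with the $S$-function
\begin{equation}\label{S}
S(\lambda,\bt)=\Big(\sum_At_A\,\Omega_A\big(p(\lambda,\bu),\bu\big)+
\big(C_\bu\psi[f]\big)(\lambda)\Big)\Big|_{\bu=\bu(\bt)} .
\end{equation}
Suppose moreover that the data and times are real with
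$\xi_i,f_i\in C^1$, or that the data are holomorphic. Then such a
$\bu(\bt)$ exists near every interior solution of \eqref{sup} at which
all $\partial_iG_i\neq0$, and it satisfies
\begin{equation}\label{hyd}
\frac{\partial u_i}{\partial t_A}=\Omega_A'(p_i,\bu)\,
\frac{\partial u_i}{\partial x}.
\end{equation}
\end{pro}

\begin{proof}
We start from an identity which underlies the arguments of
\cite{GMM,TT}: at fixed $\lambda$,
\begin{equation}\label{dO}
\partial_j\big(\Omega_A(p(\lambda,\bu),\bu)\big)=
\frac{r_j\,\Omega_A'(p_j,\bu)}{p_j-p}.
\end{equation}
For $A=(\alpha,0)$ it follows by applying \eqref{low} to $p$ and to
$q_\alpha$. For $A=(\alpha,n)$ with $n\geq1$ the left-hand side is
$(\partial_j\Omega_A)(p,\bu)+r_j\Omega_A'/(p_j-p)$, a rational function
of $p$ with poles at most at $p_j$ and $q_\alpha$. Now
$\Omega_A-k_\alpha(\lambda)^n$ is holomorphic at $c_\alpha$, and vanishes
there if $\alpha=1$, while $k_\alpha$ does not depend on $\bu$. So there
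is no pole at $q_\alpha$, and in all cases the function vanishes at
infinity. Its residue at $p_j$ gives \eqref{dO}.

Differentiating \eqref{dO} with respect to $p$ at $p=p_i$, $i\neq j$,
and using \eqref{GT}, we find that the functions $\Omega'_A(p_i,\bu)$
satisfy \eqref{F}. Hence so do the $G_i$, whose Goursat data are
$f^{\bt}$. By Proposition \ref{P2} we have $G_i=H_i[f^{\bt}]/H_i[1]$,
which proves the first assertion.

By \eqref{dO} and \eqref{Sm}, the $u_j$-derivative of the bracket in
\eqref{S} is $r_jG_j/(p_j-p)$, and this vanishes at $\bu(\bt)$. Thus
$\partial S/\partial t_A=\Omega_A$, and in particular
$\partial S/\partial x=p$. These derivatives are $C^1$ in $\bt$, so that
\[
\frac{\partial p}{\partial t_A}=\Omega_A'\frac{\partial p}{\partial x}+
\frac{\partial\Omega_A}{\partial x}\Big|_{p}.
\]
For the inverse function this means
$\partial\lambda/\partial t_A=\{\Omega_A,\lambda\}$, and \eqref{lax}
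follows from \eqref{z}.

If $\xi_i,f_i\in C^1$, then $\partial_sb_{ij}(s,s')$ is continuous. By
\eqref{fred} the functions $\psi_i[1],\psi_i[\xi],\psi_i[f]$ are then
$C^1$ in $(s,\bu)$, and therefore $G_i\in C^1$. Where all the $G_i$
vanish, \eqref{F} gives $\partial_jG_i=0$ for $j\neq i$. So the Jacobian
matrix is diagonal, the implicit function theorem applies, and
$\partial_iG_i\;\partial u_i/\partial t_A=-\Omega'_A(p_i,\bu)$. This
implies \eqref{hyd}.
\end{proof}

\subsection{The Cauchy problem}

Consider a real reduction on $Q$ with $\xi_i\in C^1$. We prescribe
$\bu=\bv(x)$, $0\leq x\leq\ell$, when the times other than $x$ vanish.
The components $v_i$ are assumed to be $C^1$ with non-vanishing
derivatives. After translations and reflections of the $u_i$ we may
suppose that $v_i(0)=0$ and $v_i'>0$, and we take $T_i=v_i(\ell)$.

\begin{pro}\label{P4}
Define $f\in\mathcal C$ by
\begin{equation}\label{cauchy}
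f_i\big(v_i(x)\big)=-\int_0^x\psi_i[1]\big(v_i(x);\bv(x')\big)\,\d x',
\qquad0\leq x\leq\ell .
\end{equation}
Then, near each point of the interval $0<x<\ell$ of the $x$-axis, the
relations \eqref{sup} determine a $C^1$ solution of \eqref{hyd} with
the initial value $\bv(x)$.
\end{pro}

\begin{proof}
Put $\chi(x):=f+\int_0^x\psi[1](\,\cdot\,;\bv(x'))\,\d x'\in\mathcal C$.
By \eqref{cauchy} the $j$-th component of $\chi(x)$ vanishes at
$s=v_j(x)$. Hence the moving end points do not contribute to the
derivative of $B_{\bv(x)}\chi(x)$, and
\[
\frac{\d}{\d x}\Big((1-B_{\bv(x)})\chi(x)\Big)=(1-B_{\bv(x)})\,\psi[1]=1 .
\]
As $B_0=0$ and $\chi(0)=f$, we obtain $(1-B_{\bv(x)})\chi(x)=f+x$, which
is $f^{\bt}$ on the $x$-axis. Therefore $H_i[f^{\bt}](\bv(x))$ is the
$i$-th component of $\chi(x)$ at $s=v_i(x)$, and this is zero.

The functions \eqref{cauchy} are $C^1$. Differentiating $G_i=0$ along
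$\bv(x)$ gives $1+v_i'\,\partial_iG_i=0$, so that $\partial_iG_i\neq0$
and Proposition \ref{P3} applies.
\end{proof}

\section{Examples}

\subsection{Two families of reductions}

\paragraph{Constant data} Let the $\xi_i$ be distinct complex
constants and let $\rho_i=1$. Then
$g_i=\xi_i+\sqrt{(\lambda-\xi_i)^2-2s}$, the hull $K_i(u_i)$ is the
segment with end points $\xi_i\pm\sqrt{2u_i}$, and
\[
\varphi_i(\lambda,s)=\frac1\pi\int_0^\pi
\frac{\d\theta}{\xi_i+\sqrt{2s}\cos\theta-\lambda}.
\]
Hence $L_{i,s}(h)$ is the mean value of $h'(\xi_i+\sqrt{2s}\cos\theta)$
for $h$ holomorphic on $U_i$, and for $i\neq j$
\[
b_{ij}(s,s')=\frac1{\pi^2}\int_0^\pi\!\!\int_0^\pi
\frac{\d\theta\,\d\theta'}
{\big(\xi_i-\xi_j+\sqrt{2s}\cos\theta-\sqrt{2s'}\cos\theta'\big)^2}.
\]
For every $N$, the domain $\mathcal U$ consists of those
$\bu\in\C^N$ for which the $N$ segments are disjoint.

Suppose that the $\xi_i$ are real. For $u_i<0$ the segments are
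vertical and never meet, and we recover the maps of a half-plane with
parallel slits. In the opposite orthant a solution exists on
$\prod_i[0,T_i]$ if and only if
\[
\sqrt{2T_i}+\sqrt{2T_j}<|\xi_i-\xi_j|,\qquad i\neq j,
\]
which is exactly \eqref{suff}.

\paragraph{An $N=2$ reduction} The criterion can be compared with the
explicit solution used in \cite{GMM},
\[
p_1=\frac{3u_1+u_2}{4},\qquad p_2=\frac{u_1+3u_2}{4},\qquad
r_1=-r_2=\frac{u_1-u_2}{8},
\]
for which \eqref{low} is solved by
\[
p=\frac z2+\frac{u_1+u_2}{4}+\frac12\sqrt{(z-u_1)(z-u_2)}
\]
with constant $z$. We take $(2,-2)$ as the origin, so that
$z=\lambda+\lambda^{-1}$, and move along complex segments $[2,u_1]$ and
$[-2,u_2]$ which avoid $-2$ and $2$ respectively. The hulls are the
preimages of these segments under $\lambda\mapsto\lambda+\lambda^{-1}$.
They are disjoint precisely when the segments are, that is, when
$p_1-p_2=(u_1-u_2)/2$ has no zero on the product of the segments.

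\subsection{Dispersionless Toda equation}

Take $M=2$, $k_1=\lambda$ and $k_2=1/(\lambda-c)$, with any $N$ and any
smooth real, or holomorphic, data. From \eqref{main2} and \eqref{z},
\begin{equation}\label{fields}
\begin{aligned}
q_2&=c+\sum_j\int_0^{u_j}\varphi_j(c,s)\,\psi_j[1](s;\bu)\,\rho_j(s)\,\d s,\\
a_{2,-1}&=1+\sum_j\int_0^{u_j}\partial_\lambda\varphi_j(c,s)\,
\psi_j[1](s;\bu)\,\rho_j(s)\,\d s,\\
a_{1,1}&=\sum_j\int_0^{u_j}\psi_j[1](s;\bu)\,\rho_j(s)\,\d s,
\end{aligned}
\end{equation}
and \eqref{low} gives
\begin{equation}\label{pot}
\partial_iq_2=\frac{r_i}{p_i-q_2},\qquad
\partial_i\ln a_{2,-1}=\frac{r_i}{(p_i-q_2)^2},\qquad
\partial_ia_{1,1}=r_i .
\end{equation}
With $t_{(2,0)}=-t$ and $t_{(2,1)}=y$ we have
\[
f^{\bt}_i(s)=x+t\,\varphi_i(c,s)-y\,\partial_\lambda\varphi_i(c,s)+f_i(s).
\]
Let $\bu(x,y,t)$ be a solution of \eqref{sup} as in
Proposition \ref{P3}, and set $\Phi=\ln a_{2,-1}$. By \eqref{hyd} and
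\eqref{pot} we have $\partial_tq_2=\Phi_x$ and
$\partial_yq_2=-(e^\Phi)_t$, so that
\[
\Phi_{xy}+\big(e^\Phi\big)_{tt}=0 .
\]

\subsection{Generalized gas equation}

With the same choices, but with $t_{(1,2)}=-t/2$ and $t_{(2,1)}=y$, the
relations \eqref{sup} are to be imposed for
\[
f^{\bt}_i(s)=x-t\,\xi_i(s)-y\,\partial_\lambda\varphi_i(c,s)+f_i(s).
\]
By \eqref{hyd} and \eqref{pot}, the functions $a=a_{2,-1}$, $v=q_2$ and
$w=a_{1,1}$ of \eqref{fields} then satisfy the generalized Benney system
\[
a_t+(av)_x=0,\qquad v_t+vv_x+w_x=0,\qquad w_y+a_x=0 .
\]
In both models the formulae contain the $3N$ arbitrary functions
$\xi_i,\rho_i,f_i$. Where $\rho_i\neq0$, a reparametrization of $u_i$
makes $\rho_i=1$. There remain $N$ functions which select the reduction
and $N$ which select the solution.

\begin{thebibliography}{99}

\bibitem{KG} Y. Kodama and J. Gibbons, A method for solving the
dispersionless KP hierarchy and its exact solutions. II,
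Phys. Lett. A \textbf{135} (1989) 167--170.

\bibitem{Ts} S. P. Tsarev, The geometry of Hamiltonian systems of
hydrodynamic type. The generalized hodograph method,
Math. USSR Izv. \textbf{37} (1991) 397--419.

\bibitem{GT1} J. Gibbons and S. P. Tsarev, Reductions of the Benney
equations, Phys. Lett. A \textbf{211} (1996) 19--24.

\bibitem{GMM} F. Guil, M. Ma\~nas and L. Mart\'{\i}nez Alonso, On the
Whitham hierarchies: reductions and hodograph solutions,
arXiv:nlin/0209051.

\bibitem{Kr} I. M. Krichever, The $\tau$-function of the universal
Whitham hierarchy, matrix models and topological field theories,
Comm. Pure Appl. Math. \textbf{47} (1994) 437--475.

\bibitem{TT} K. Takasaki and T. Takebe, L\"owner equations, Hirota
equations and reductions of universal Whitham hierarchy,
arXiv:0808.1444.

\bibitem{Od} A. Odesskii, Integrable structures of dispersionless
systems and differential geometry, arXiv:1609.08969.

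\bibitem{ALPG} A. Arsie, P. Lorenzoni, S. Perletti and K. van Gemst,
Gibbons--Tsarev type systems and eventual identities, arXiv:2605.13505.

\bibitem{GT2} J. Gibbons and S. P. Tsarev, Conformal maps and
reductions of the Benney equations, Phys. Lett. A \textbf{258} (1999)
263--271.

\bibitem{YG} L. Yu and J. Gibbons, The initial value problem for
reductions of the Benney equations, Inverse Problems \textbf{16} (2000)
605--618.

\bibitem{LM} A. Lelito and O. I. Morozov, The Gibbons--Tsarev equation:
symmetries, invariant solutions, and applications, arXiv:1602.02048.

\bibitem{Pa} M. V. Pavlov, Integrability of the Gibbons--Tsarev system,
arXiv:0711.4327.

\bibitem{Du1} J. Dub\'edat, Commutation relations for Schramm--Loewner
evolutions, Comm. Pure Appl. Math. \textbf{60} (2007) 1792--1847.

\bibitem{RZ} S. Rohde and D. Zhan, Backward SLE and the symmetry of the
welding, Probab. Theory Related Fields \textbf{164} (2016) 815--863.

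\bibitem{Du2} J. Dub\'edat, SLE and the free field: partition functions
and couplings, arXiv:0712.3018.

\bibitem{Tr} H. Tran, Loewner equation driven by complex-valued
functions, arXiv:1707.01023.

\bibitem{GP} E. Gwynne and J. Pfeffer, Loewner evolution driven by
complex Brownian motion, arXiv:2203.07313.

\bibitem{Za} V. E. Zakharov, Description of the $n$-orthogonal
curvilinear coordinate systems and Hamiltonian integrable systems of
hydrodynamic type. I, Duke Math. J. \textbf{94} (1998) 103--139.

\bibitem{Ya} A. Yamada, Precise variational formulas for abelian
differentials, Kodai Math. J. \textbf{3} (1980) 114--143.

\end{thebibliography}

\end{document}
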